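\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\journal{}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Convergence of the Kazdan--Warner flow without blowup analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Sun and Zhu on the flow
\begin{align*}
\frac{\partial e^u}{\partial t}=\Delta u+8\pi\left(\frac{he^u}{\int_\Sigma he^u\,{\rm d}\mu}-1\right)
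\end{align*}
on a closed Riemann surface of area one, where $h\geq0$ and $h\not\equiv0$. The flow exists globally for every $H^2$ initial value, it converges if it starts below the Ding--Jost--Li--Wang level, and such initial values exist under the Ding--Jost--Li--Wang condition. The blowup analysis is replaced by a Trudinger--Moser inequality with an additive remainder, which follows from harmonic replacement on a disc. The initial value is an explicit function of the Green function and needs no gluing.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected Riemann surface of area one, with Gaussian curvature $K$, and fix a smooth function $h\geq0$, $h\not\equiv0$. The Kazdan--Warner equation \cite{KW}
\begin{align}\label{eq:KW}
-\Delta u=8\pi\left(\frac{he^u}{\int_\Sigma he^u\dif\mu}-1\right)
\end{align}
is the Euler--Lagrange equation of
\begin{align*}
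J(u)=8\pi\left(E(u)+\bar u-\ln\int_\Sigma he^u\dif\mu\right),\quad\text{where}\quad E(u)=\frac1{16\pi}\int_\Sigma\abs{\nabla u}^2\dif\mu,\quad \bar u=\int_\Sigma u\dif\mu.
\end{align*}
The Trudinger--Moser inequality (see \cite{Fon})
\begin{align}\label{eq:TM}
\ln\int_\Sigma e^u\dif\mu\leq E(u)+\bar u+c,\quad\forall u\in H^1(\Sigma),
\end{align}
bounds $J$ from below, but $J$ is not coercive. The level at which compactness fails is described by the Green function $G=G(\cdot,p)$, defined by $-\Delta G=8\pi(\delta_p-1)$ and $\bar G=0$. In normal coordinates $x$ at $p$ we write
\begin{align}\label{eq:G}
G=-4\ln\abs{x}+A(p)+\hin{b(p)}{x}+O(\abs{x}^2),
\end{align}
and we put
\begin{align*}
C_0=-4\pi\max_\Sigma\left(A+2\ln h\right)-8\pi\ln\pi-8\pi,\qquad \Lambda=e^{-C_0/8\pi}=\pi e\max_\Sigma he^{A/2}.
\end{align*}

For $h>0$, Ding, Jost, Li and Wang \cite{DJLW} showed that $J$ has a minimizer if $\inf J<C_0$, and they found a local condition which ensures this inequality. Yang and Zhu \cite{YZ} allowed $h\geq0$, and sign-changing $h$ is treated in \cite{SZ2,WY,LX,Zhu}. The parabolic approach uses the flow
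\begin{align}\label{eq:flow}
\frac{\partial e^u}{\partial t}=\Delta u+8\pi\left(\frac{he^u}{\int_\Sigma he^u\dif\mu}-1\right),\quad u(0)=u_0.
\end{align}
Flows of this type were introduced by Cast\'eras \cite{Cas}. Convergence at the critical parameter $8\pi$ was proved by Li and Zhu \cite{LZ} for $h>0$ and by Sun and Zhu \cite{SZ} for $h\geq0$. Luo, Sun and Wang \cite{LSW} recently extended it to Toda systems.

The purpose of this note is to give a simpler proof of the three theorems of \cite{SZ}. The first concerns global existence. Here and below, all constants may depend on $\Sigma$, $g$ and $h$, and a dot denotes $\partial/\partial t$.

\begin{theorem}[Global existence]\label{thm:existence}
Let $u_0\in H^2(\Sigma)$ with $\norm{u_0}_{H^2}\leq N$. Then \eqref{eq:flow} has exactly one solution which lies in
\begin{align*}
L^\infty(0,T;H^2(\Sigma))\cap H^1(0,T;H^1(\Sigma))\cap H^2(0,T;H^{-1}(\Sigma))
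\end{align*}
for all $T<\infty$. It is smooth for $t>0$, and up to $t=0$ if $u_0$ is smooth. It satisfies
\begin{align}\label{eq:apriori}
\sup_{0\leq t<T}\norm{u(t)}_{H^2}^2+\int_0^T\left(\norm{\dot u}_{H^1}^2+\norm{\ddot u}_{H^{-1}}^2\right)\dif t\leq C(T,N).
\end{align}
\end{theorem}

The second says that a singularity at infinity can occur only at or above the level $C_0$.

\begin{theorem}[Lower bound]\label{thm:lower}
If $\sup_{t\geq0}\norm{u(t)}_{H^2}=\infty$, then $J(u(t))\geq C_0$ for all $t\geq0$.
\end{theorem}

The third is the main result.

\begin{theorem}[Global convergence]\label{thm:convergence}
If $u_0\in H^2(\Sigma)$ and $J(u_0)<C_0$, then $u(t)$ converges in $C^\infty(\Sigma)$ to a solution of \eqref{eq:KW} as $t\to\infty$. There are smooth $u_0$ with $J(u_0)<C_0$ whenever the function
\begin{align}\label{eq:condition}
\mathcal D=\Delta h+2\hin{b}{\nabla h}+\left(8\pi+\abs{b}^2-2K\right)h
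\end{align}
is positive at some maximum point $p_0$ of $A+2\ln h$.
\end{theorem}

\begin{rem}
Where $h>0$ we have $\mathcal D/h=\Delta\ln h+8\pi-2K+\abs{b+\nabla\ln h}^2$. So it is enough that $\Delta\ln h+8\pi-2K>0$ at $p_0$.
\end{rem}

In \cite{SZ}, as in \cite{DJLW} and in the later papers \cite{SZ2,Zhu,LSW}, the level $C_0$ is found by blowup analysis. One locates the singular set by the estimate of Brezis and Merle \cite{BM}, identifies the bubble by the classification theorem of Chen and Li \cite{CL1}, and adds up the energies of the bubble, the neck and the exterior. We replace all of this by the following inequality. It holds for arbitrary functions, and its proof is a direct estimate.

\begin{theorem}\label{thm:inequality}
For every $L>\Lambda$ there is a constant $C_L$ such that
\begin{align}\label{eq:main}
\int_\Sigma he^{u-\bar u}\dif\mu\leq Le^{E(u)}+C_L,\quad\forall u\in H^1(\Sigma).
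\end{align}
\end{theorem}

Equivalently, $e^{-J/8\pi}\leq L+C_Le^{-E}$, so $E$ is bounded on every sublevel set of $J$ below $C_0$. Two other parts of the argument become shorter as well. A single a priori estimate, independent of the length of the time interval, serves for both existence and convergence. And the piecewise test function of \cite{DJLW}, which is quoted in \cite{SZ}, is replaced by $-2\ln(\eps+e^{-G/2})$, whose energy is given by one integration by parts.

\begin{rem}[Sources]
Lemma \ref{lem:disc} is due to Carleson and Chang \cite{CC}. It is equivalent to Onofri's inequality \cite{BCM}, and Iula and Mancini \cite{IM} used it to shorten a concentration estimate for $\int e^{4\pi u^2}$. Harmonic replacement is a familiar way to localize exponential estimates (see \cite{BM,BaM}). The gain from mass in two separate regions goes back to Aubin \cite{Aub} and to Chen and Li \cite{CL2}. Okikiolu \cite{Oki} proved a related existence criterion for the dual, logarithmic Hardy--Littlewood--Sobolev functional. Composing a radial profile with a Green function is the method of harmonic transplantation, as used by Flucher \cite{Flu}.

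On the parabolic side, the bounds \eqref{eq:basic} and \eqref{eq:upper} and the identity \eqref{eq:y} are also in \cite{SZ}, where the last is used following Brendle \cite{Bre}. That $H^1$-bounded trajectories converge is shown in greater generality in \cite{LSW}. The final step is the usual argument of Simon \cite{Sim} and Jendoubi \cite{Jen}, as in \cite{SZ}.
\end{rem}

We use textbook facts freely: symmetrization, Sobolev inequalities, linear elliptic and parabolic estimates, and short time existence. Beyond these we quote only the {\L}ojasiewicz--Simon inequality. In particular \eqref{eq:TM} follows from \eqref{eq:main} with $h=1$, whose proof does not use it.

The note is arranged as follows. Section \ref{sec:existence} contains the a priori estimate and the proof of Theorem \ref{thm:existence}. In Section \ref{sec:local} we estimate $\int e^u$ near a point. Theorems \ref{thm:inequality} and \ref{thm:lower} are proved in Section \ref{sec:lower}, and Theorem \ref{thm:convergence} in Section \ref{sec:convergence}.

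\section{Global existence}\label{sec:existence}

Let $u$ be a smooth solution of \eqref{eq:flow} on $\Sigma\times[0,T)$, where $T\leq\infty$ and $\norm{u_0}_{H^2}\leq N$. In the following estimates $C$ may depend on $N$ but not on $T$. We write $\norm{\cdot}_p$ for the norm of $L^p(\Sigma)$ and set
\begin{align*}
M=\int_\Sigma e^u\dif\mu,\qquad\lambda=\frac{8\pi}{\int_\Sigma he^u\dif\mu},\qquad y=\int_\Sigma e^u\dot u^2\dif\mu.
\end{align*}
The flow then reads
\begin{align}\label{eq:flow2}
\dot u=e^{-u}(\Delta u-8\pi)+\lambda h.
\end{align}
Multiplying by $e^u$ and by $e^u\dot u$ and integrating, we see that $M$ is constant and that $\frac{\dif}{\dif t}J(u)=-y$. Also $\abs{\ln M}+\abs{J(u_0)}\leq C$, because $H^2\subset L^\infty$. By \eqref{eq:TM},
\begin{align*}
\frac{J(u_0)}{8\pi}\geq\frac{J(u)}{8\pi}\geq\ln\frac{M\lambda}{8\pi}-c\geq-\ln\max_\Sigma h-c.
\end{align*}
Hence
\begin{align}\label{eq:basic}
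0<\lambda\leq C,\qquad\int_0^Ty\dif t\leq C.
\end{align}
The maximum principle applied to \eqref{eq:flow2} now gives
\begin{align}\label{eq:upper}
\max_\Sigma u(t)\leq\max_\Sigma u(s)+C(t-s),\quad 0\leq s\leq t<T.
\end{align}

\begin{lem}\label{lem:apriori}
Suppose in addition that $E(u(t))\leq N$ on $[0,T)$. Then \eqref{eq:apriori} holds with a constant independent of $T$, and $u$ is bounded in $C^{1/2}(\Sigma\times[0,T))$ in terms of $N$. For $\tau>0$ and $k\in\mathbb N$, it is bounded in $C^k(\Sigma\times[\tau,T))$ in terms of $N$, $k$ and $\tau$.
\end{lem}

\begin{proof}
We proceed in three steps.
\begin{description}
\item[Step 1] $\norm{u(t)}_\infty\leq C$.

Jensen's inequality and \eqref{eq:TM} give $0\leq\ln M-\bar u\leq N+c$. So $\abs{\bar u}\leq C$, and \eqref{eq:TM} applied to $\pm6u$ gives $\norm{e^{\pm u}}_6\leq C$. By \eqref{eq:flow2} and H\"older's inequality,
\begin{align*}
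\norm{\nabla u}_6\leq C\norm{\Delta u}_{3/2}\leq C\lVert e^{u/2}\rVert_6\sqrt y+C\leq C\left(1+\sqrt y\right).
\end{align*}
Since $W^{1,3}\subset L^\infty$, it follows that
\begin{align}\label{eq:sup}
\norm{e^{\pm u}}_\infty\leq C\norm{e^{\pm u}}_6\left(1+\norm{\nabla u}_6\right)\leq C\left(1+\sqrt y\right).
\end{align}
At a minimum point of $u(t)$ we therefore have $\dot u\geq-8\pi e^{-u}\geq-C(1+\sqrt y)$. With \eqref{eq:upper} and \eqref{eq:basic} this yields
\begin{align*}
\norm{u(t)}_\infty\leq\norm{u(s)}_\infty+C\int_s^t\left(1+\sqrt y\right)\dif t'\leq\norm{u(s)}_\infty+C\quad\text{if }0\leq t-s\leq1.
\end{align*}
If $t\leq1$, take $s=0$. If $t>1$, choose by \eqref{eq:basic} a time $s\in[t-1,t]$ with $y(s)\leq C$, and apply \eqref{eq:sup} at that time.

\item[Step 2] The estimate \eqref{eq:apriori}.

By Step 1, $y$ is comparable to $\norm{\dot u}_2^2$. Differentiating \eqref{eq:flow2} gives
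\begin{align}\label{eq:utt}
\ddot u=e^{-u}\Delta\dot u-\dot u^2+\lambda h\dot u+\dot\lambda h,\qquad\lvert\dot\lambda\rvert\leq C\norm{\dot u}_2,
\end{align}
and hence
\begin{align}\label{eq:y}
\dot y+2\norm{\nabla\dot u}_2^2=\int_\Sigma e^u\left(-\dot u^3+2\lambda h\dot u^2+2\dot\lambda h\dot u\right)\dif\mu.
\end{align}
The inequality $\norm{f}_4^2\leq C\norm{f}_2\norm{f}_{H^1}$ implies $\norm{\dot u}_3^3\leq\norm{\dot u}_2\norm{\dot u}_4^2\leq Cy\norm{\dot u}_{H^1}$. By Young's inequality,
\begin{align*}
\dot y+\norm{\dot u}_{H^1}^2\leq Cy(1+y).
\end{align*}
In particular $\frac{\dif}{\dif t}\ln(1+y)\leq Cy$. As $y(0)\leq C$ by \eqref{eq:flow2}, we obtain from \eqref{eq:basic} first $y\leq C$ and then $\int_0^T\norm{\dot u}_{H^1}^2\dif t\leq C$. Now \eqref{eq:flow2} bounds $\norm{\Delta u}_2$, and so $\norm{u}_{H^2}\leq C$. Since $\norm{f\nabla u}_2\leq\norm{f}_4\norm{\nabla u}_4\leq C\norm{f}_{H^1}$, multiplication by $e^{-u}$ is bounded on $H^1$, and by duality on $H^{-1}$. Moreover $\norm{\dot u^2}_2=\norm{\dot u}_4^2\leq C\norm{\dot u}_{H^1}$. Thus \eqref{eq:utt} gives $\norm{\ddot u}_{H^{-1}}\leq C\norm{\dot u}_{H^1}$.

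\item[Step 3] Higher regularity.

We have $\norm{u}_{H^2}+\norm{\dot u}_2\leq C$. The embedding $H^2\subset C^{1/2}$ and the inequality $\norm{f}_\infty^2\leq C\norm{f}_2\norm{f}_{H^2}$, applied to $f=u(t)-u(s)$, give the $C^{1/2}$ bound. So \eqref{eq:flow2} is a linear, uniformly parabolic equation for $u$ whose coefficients $e^{-u}$ and $\lambda h$ are uniformly H\"older continuous. These coefficients are always as regular as $u$, so iterating the interior Schauder estimates gives the $C^k$ bounds.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Assume first that $u_0$ is smooth. The nonlocal term in \eqref{eq:flow2} contains no derivative of $u$, so the usual fixed point argument gives a smooth solution on a maximal interval $[0,T_*)$. Let $T\leq T_*$ be finite. On $[0,T)$ we have $u\leq C(1+T)$ by \eqref{eq:upper}. Since $ue^u\geq-1$, the Poincar\'e inequality gives
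\begin{align*}
-M\bar u\leq1+\int_\Sigma e^u(u-\bar u)\dif\mu\leq1+C(T,N)\sqrt{E(u)}.
\end{align*}
On the other hand, $E(u)+\bar u\leq J(u_0)/8\pi+\ln(M\max_\Sigma h)\leq C$. Together these bound $E(u)$ on $[0,T)$ in terms of $T$ and $N$. Lemma \ref{lem:apriori} now gives \eqref{eq:apriori}. It also shows that $u$ extends smoothly to time $T$, so $T_*=\infty$.

For general $u_0$, take smooth initial values converging to $u_0$ in $H^2$. By the bounds of Lemma \ref{lem:apriori}, a subsequence of the corresponding solutions converges locally uniformly on $\Sigma\times[0,\infty)$ and locally smoothly on $\Sigma\times(0,\infty)$. The limit solves \eqref{eq:flow}, and it satisfies \eqref{eq:apriori} by weak lower semicontinuity.

Finally, let $u_1,u_2$ be two solutions in the stated class. Both are bounded on $\Sigma\times[0,T]$, so $\abs{\lambda_1-\lambda_2}\leq C'\norm{e^{u_1}-e^{u_2}}_1$ there for some $C'$. The functions $f=u_1-u_2$ and $e^{u_1}-e^{u_2}$ have the same sign, and $\int_\Sigma\operatorname{sgn}(f)\Delta f\dif\mu\leq0$ by Kato's inequality. Hence, for almost every $t\leq T$,
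\begin{align*}
\frac{\dif}{\dif t}\norm{e^{u_1}-e^{u_2}}_1\leq\norm{h\left(\lambda_1e^{u_1}-\lambda_2e^{u_2}\right)}_1\leq C''\norm{e^{u_1}-e^{u_2}}_1,
\end{align*}
and Gronwall's lemma gives uniqueness.
\end{proof}

\section{Local estimates}\label{sec:local}

This section does not involve the flow. For an open set $V$ we write $E_V(u)=\frac1{16\pi}\int_V\abs{\nabla u}^2\dif\mu$. This quantity is conformally invariant. We begin with the inequality of Carleson and Chang and include a proof.

\begin{lem}[cf. \cite{CC}]\label{lem:disc}
Let $D=\set{\abs{z}<r}\subset\mathbb C$ and $v\in H^1_0(D)$. Then $\int_De^v\dif^2z\leq\pi r^2e^{1+E_D(v)}$.
\end{lem}

\begin{proof}
By scaling, symmetrization and approximation, we may assume that $r=1$ and that $v$ is a smooth function of $s=\abs{z}^2$ vanishing at $s=1$. With $I=\int_0^1e^v\dif s$, the claim is
\begin{align*}
E_D(v)=\frac14\int_0^1s(v')^2\dif s\geq\ln I-1.
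\end{align*}
Put $m(s)=I^{-1}\int_0^se^v$, so that $m(0)=0$, $m(1)=1$ and $v=\ln I+\ln m'$. Since $\frac14s(v')^2\geq-mv'-m^2/s$, an integration by parts gives
\begin{align*}
E_D(v)\geq\ln I+\int_0^1\left(m'\ln m'-\frac{m^2}s\right)\dif s.
\end{align*}
The inequality $\alpha\ln\alpha\geq\alpha\ln\beta+\alpha-\beta$, with $\alpha=m'$ and $\beta=m(1-m)/s$, shows that the integrand is at least
\begin{align*}
m'\bigl(1+\ln m+\ln(1-m)\bigr)-(m\ln s)'.
\end{align*}
The integral of this expression over $(0,1)$ is $-1$.
\end{proof}

The next lemma transfers this estimate to $\Sigma$ in two forms. The first keeps the sharp constant, and the second uses, to leading order, only the energy near the point.

\begin{lem}\label{lem:local}
Let $V$ be an open neighbourhood of $p\in\Sigma$ and let $\ell>\pi e^{1+A(p)/2}$. There are an open neighbourhood $U\subset V$ of $p$ and a constant $C$ such that every $u\in H^1(\Sigma)$ with $\bar u=0$ satisfies
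\begin{align}
\int_Ue^u\dif\mu&\leq\ell e^{E(u)},\label{eq:near}\\
\int_Ue^u\dif\mu&\leq Ce^{E_V(u)+C\sqrt{E(u)}}.\label{eq:far}
\end{align}
\end{lem}

\begin{proof}
Take a conformal coordinate $z$ centred at $p$ with $g=e^\phi\abs{\dif z}^2$ and $\phi(0)=0$. For small $r$ let $D=\set{\abs{z}<r}\subset V$ and $U=\{\abs{z}<r^2\}$. In this proof $C$ is independent of $r$ and $u$, and $o(1)$ denotes quantities independent of $u$ which tend to zero with $r$.

Let $\Gamma=G+4\ln(\abs{z}/r)$ in $D$ and $\Gamma=G$ outside $D$, where $G=G(\cdot,p)$. Then $\Gamma$ is Lipschitz, $\bar\Gamma=o(1)$, and $-\Delta\Gamma=8\pi(\sigma-1)$, where $\sigma$ is the measure $\dif\theta/2\pi$ on $\partial D$. That is,
\begin{align}\label{eq:Gamma}
\int_{\partial D}f\dif\sigma-\bar f=\frac1{8\pi}\int_\Sigma\hin{\nabla\Gamma}{\nabla f}\dif\mu,\quad\forall f\in H^1(\Sigma).
\end{align}
The choice $f=\Gamma$ gives $E(\Gamma)=-2\ln r+A(p)/2+o(1)$.

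Now write $u=v+w$, where $v\in H^1_0(D)$ is extended by zero and $w$ is harmonic in $D$. Then
\begin{align}\label{eq:orthogonal}
E(v)+E(w)=E(u),\qquad E(v)\leq E_V(u).
\end{align}
The mean value property and \eqref{eq:Gamma} give $w(p)\leq\bar w+2\sqrt{E(\Gamma)E(w)}$. The interior gradient estimate for harmonic functions gives $\abs{w-w(p)}\leq Cr\sqrt{E(w)}$ on $U$. With $v^\pm=\max(\pm v,0)$, the Poincar\'e inequality in $D$ gives
\begin{align*}
\bar w=-\bar v\leq\int_Dv^-\dif\mu\leq Cr^2\sqrt{E(v^-)}\leq E(v^-)+o(1).
\end{align*}
Putting $\kappa=\sqrt{E(\Gamma)}+Cr$, we conclude that
\begin{align*}
u\leq v^++E(v^-)+2\kappa\sqrt{E(w)}+o(1)\quad\text{on }U.
\end{align*}
Apply Lemma \ref{lem:disc} to $v^+$. Since $E(v^+)+E(v^-)=E(v)$ and $\phi=o(1)$ on $D$, we get
\begin{align*}
\int_Ue^u\dif\mu\leq\pi r^2\exp\left(1+E(v)+2\kappa\sqrt{E(w)}+o(1)\right).
\end{align*}
For each fixed small $r$, this and \eqref{eq:orthogonal} give \eqref{eq:far}, with a constant depending on $r$. Moreover, $E(v)+2\kappa\sqrt{E(w)}\leq E(u)+\kappa^2$ and $\kappa^2=-2\ln r+A(p)/2+o(1)$. So \eqref{eq:near} holds once $r$ is small enough.
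\end{proof}

\section{Lower bound for the functional}\label{sec:lower}

Summing \eqref{eq:near} over a cover of $\Sigma$ would lose the constant. We square the integral instead, and use \eqref{eq:near} for pairs of nearby points and \eqref{eq:far} for the other pairs.

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
We may assume $\bar u=0$. Write $E=E(u)$, $\dif\nu=he^u\dif\mu$ and $I=\nu(\Sigma)$, and fix $L'\in(\Lambda,L)$. All the sets chosen below are independent of $u$.

For each $p$ we have $\pi e^{1+A(p)/2}h(p)<L'$, so we can apply Lemma \ref{lem:local} with $\ell$ and $V$ such that $\ell\sup_Vh\leq L'$. By \eqref{eq:near}, $\Sigma$ is covered by finitely many open sets $U$ with $\nu(U)\leq L'e^E$. In particular $I<\infty$. Choose $\delta>0$ such that every ball of radius $\delta$ lies in one of these sets. Then
\begin{align*}
(\nu\otimes\nu)\set{(p,p'):\operatorname{dist}(p,p')<\delta}\leq L'e^EI.
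\end{align*}

Two distinct points $p,p'$ have disjoint neighbourhoods $V,V'$, and $E_V(u)+E_{V'}(u)\leq E$. By \eqref{eq:far}, the pair $(p,p')$ has a neighbourhood $U\times U'$ with $\nu(U)\nu(U')\leq Ce^{E+C\sqrt E}$. Finitely many such products cover the compact set $\set{\operatorname{dist}(p,p')\geq\delta}$. Therefore
\begin{align*}
I^2\leq L'e^EI+Ce^{E+C\sqrt E}.
\end{align*}
If $I\leq L'e^E$ there is nothing to prove. Otherwise we divide by $I$ and obtain
\[
I\leq L'e^E+\frac{C}{L'}e^{C\sqrt E}\leq Le^E+C_L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that $J(u(t_0))<C_0$ for some $t_0\geq0$. Since $t\mapsto u(t)$ is continuous in $H^1$ and in $L^\infty$, we may assume $t_0>0$. Choose $L$ with $\Lambda<L<e^{-J(u(t_0))/8\pi}$. As $J$ does not increase along the flow, \eqref{eq:main} gives
\begin{align*}
0<e^{-J(u(t_0))/8\pi}-L\leq C_Le^{-E(u(t))},\quad\forall t\geq t_0.
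\end{align*}
So $E(u(t))$ is bounded on $[t_0,\infty)$. Then $\norm{u(t)}_{H^2}$ is bounded on $[t_0,\infty)$ by Lemma \ref{lem:apriori}, and on $[0,t_0)$ by Theorem \ref{thm:existence}.
\end{proof}

\section{Global convergence}\label{sec:convergence}

We first construct the initial value.

\begin{lem}\label{lem:test}
Let $p\in\Sigma$, $q=e^{-G(\cdot,p)/2}$ and $a=e^{A(p)/2}$. For $\eps>0$ the function $\varphi_\eps=-2\ln(\eps+q)$ is smooth on $\Sigma$, and as $\eps\to0$,
\begin{align*}
e^{-J(\varphi_\eps)/8\pi}\geq\pi e\left(ah(p)+\frac{a^2}4\mathcal D(p)\,\eps\ln\frac1\eps\right)-C\eps.
\end{align*}
\end{lem}

\begin{proof}
In a conformal coordinate $\zeta$ centred at $p$, the function $G+4\ln\abs{\zeta}$ is smooth. So $q$ is smooth and vanishes only at $p$, and $\varphi=\varphi_\eps$ is smooth.
\begin{description}
\item[Step 1] The energy.

Put $\eta=\eps/(\eps+q)$ and $\psi=\varphi-2\eta$. Then $\nabla\psi=-2q(\eps+q)^{-2}\nabla q$ and $\nabla G=-2\nabla q/q$, so $\abs{\nabla\varphi}^2=\hin{\nabla G}{\nabla\psi}$. Green's formula gives
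\begin{align*}
2E(\varphi)=\psi(p)-\bar\psi=-2\ln\eps-2-\bar\varphi+2\bar\eta.
\end{align*}
Since $\varphi=G+2\ln(1-\eta)$ and $\bar G=0$, we find
\begin{align*}
E(\varphi)+\bar\varphi=-\ln\eps-1+\int_\Sigma\bigl(\eta+\ln(1-\eta)\bigr)\dif\mu\leq-\ln\eps-1.
\end{align*}
With $m(s)=\int_{\set{q<s}}h\dif\mu$, this means that
\begin{align}\label{eq:layer}
e^{-J(\varphi)/8\pi}\geq e\int_\Sigma\frac{\eps h}{(\eps+q)^2}\dif\mu=e\int_0^\infty\frac{2\eps\,m(s)}{(\eps+s)^3}\dif s.
\end{align}

\item[Step 2] The expansion of $m$.

The second order Taylor polynomial of $G+4\ln\abs{\zeta}$ is a multiple of $\abs{\zeta}^2$ plus the real part of a holomorphic polynomial $P$. Use the conformal coordinate $z=\zeta e^{-P(\zeta)/4}$, and write $g=e^\phi\abs{\dif z}^2$. As $\Delta G=8\pi$ away from $p$,
\begin{align*}
G=-4\ln\abs{z}+2\pi e^{\phi(0)}\abs{z}^2+O(\abs{z}^3).
\end{align*}
The geodesic equation $z''+\phi_z(z')^2=0$ shows that normal coordinates at $p$ are given by $x=e^{\phi(0)/2}\left(z+\frac12\phi_z(0)z^2\right)+O(\abs{z}^3)$. Hence $4\ln\abs{x}=4\ln\abs{z}+2\phi(0)+\dif\phi_p(z)+O(\abs{z}^2)$, and comparison with \eqref{eq:G} gives
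\begin{align*}
e^{\phi(0)}=a,\qquad\nabla\phi(p)=b(p).
\end{align*}
In particular $q=\abs{z}^2-\pi a\abs{z}^4+O(\abs{z}^5)$. So for small $s$ the set $\set{q<s}$ lies between the two discs $\{\abs{z}^2<s+\pi as^2\pm Cs^{5/2}\}$.

Let $f=he^\phi$ and let $\Delta_0=e^\phi\Delta$ be the Euclidean Laplacian. By Taylor's formula,
\begin{align*}
\int_{\{\abs{z}^2<\tau\}}h\dif\mu=\pi f(0)\tau+\frac\pi8\Delta_0f(0)\tau^2+O(\tau^{5/2}).
\end{align*}
Here $f(0)=ah(p)$ and, because $\Delta\phi=-2K$,
\begin{align*}
\Delta_0f(0)=a^2\left(\Delta h+2\hin{b}{\nabla h}+\left(\abs{b}^2-2K\right)h\right)(p)=a^2\left(\mathcal D(p)-8\pi h(p)\right).
\end{align*}
Substituting $\tau=s+\pi as^2\pm Cs^{5/2}$, we arrive at
\begin{align*}
m(s)=\pi ah(p)s+\frac{\pi a^2}8\mathcal D(p)s^2+O(s^{5/2}),\quad0<s\leq1.
\end{align*}
\end{description}
Insert this in \eqref{eq:layer} and discard the range $s>1$. The lemma follows, since $\int_0^12\eps s^j(\eps+s)^{-3}\dif s$ equals $1+O(\eps)$, $2\eps\ln\frac1\eps+O(\eps)$ and $O(\eps)$ for $j=1$, $2$ and $\frac52$ respectively.
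\end{proof}

We use the {\L}ojasiewicz--Simon inequality in the following form. It is \cite[Theorem 2]{FM} for the spaces $H^2\subset L^2\subset(H^2)^*$.

\begin{lem}[\cite{Sim,FM}]\label{lem:LS}
Let $F$ be a $C^2$ function on $H^2(\Sigma)$ whose $L^2$-gradient $\mathcal M:H^2\to L^2$ is real analytic. Suppose that $\mathcal M(u_\infty)=0$ and that $\mathcal M'(u_\infty):H^2\to L^2$ is Fredholm of index zero. Then there are $C>0$ and $\theta\in[\frac12,1)$ such that $\abs{F(u)-F(u_\infty)}^\theta\leq C\norm{\mathcal M(u)}_2$ for all $u$ in an $H^2$-neighbourhood of $u_\infty$.
\end{lem}

This applies to $J$ at each of its critical points. Indeed, $\mathcal M(u)=-\Delta u+8\pi-8\pi he^u/\int_\Sigma he^u\dif\mu$ is analytic because $H^2$ is a Banach algebra, and its derivative is a compact perturbation of the isomorphism $1-\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
At $p=p_0$ we have $\pi eah(p_0)=\Lambda$. If $\mathcal D(p_0)>0$, Lemma \ref{lem:test} therefore gives $J(\varphi_\eps)<C_0$ for small $\eps$. This proves the second assertion.

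Now let $J(u_0)<C_0$. By Theorem \ref{thm:lower} and Lemma \ref{lem:apriori}, the family $\set{u(t)}_{t\geq1}$ is bounded in every $C^k(\Sigma)$. As $\mathcal M(u)=-e^u\dot u$, both $\norm{\mathcal M(u)}_2$ and $\norm{\dot u}_2$ are at most $C\sqrt y$. Since $y$ is integrable, there are $t_n\to\infty$ such that $y(t_n)\to0$ and $u(t_n)$ converges smoothly to some $u_\infty$. Then $u_\infty$ solves \eqref{eq:KW}, and $H(t)=J(u(t))-J(u_\infty)$ decreases to zero. If $H$ vanishes at some time, the flow is stationary from then on. So we may assume $H>0$.

By interpolation with the $C^k$ bounds, $u(t)-u_\infty$ is small in any given $C^k$ norm as soon as $t\geq1$ and it is small in $L^2$. Lemma \ref{lem:LS} thus provides $\delta>0$ such that $H^\theta\leq C\sqrt y$ whenever $t\geq1$ and $\norm{u(t)-u_\infty}_2\leq\delta$. At such times
\begin{align*}
\norm{\dot u}_2\leq C\sqrt y\leq CH^{-\theta}y=-\frac{C}{1-\theta}\frac{\dif}{\dif t}H^{1-\theta}.
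\end{align*}
Consequently, for $t\geq t_n$ and as long as $u$ has stayed in this $L^2$ ball since time $t_n$,
\begin{align*}
\norm{u(t)-u_\infty}_2\leq\norm{u(t_n)-u_\infty}_2+CH(t_n)^{1-\theta}.
\end{align*}
The right side tends to zero as $n\to\infty$. Once it is less than $\delta$, the solution cannot reach the boundary of the ball, so the estimate holds for all $t\geq t_n$. Hence $u(t)\to u_\infty$ in $L^2(\Sigma)$, and therefore in $C^\infty(\Sigma)$.
\end{proof}

\end{document}
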